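\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DontPrintSemicolon
\SetArgSty{textup}
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}

\title{A Polynomial Simplex Method for Generalized Flows and Two Variables Per Inequality Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every linear program in standard form with $n$ equations and at most two nonzero entries per column can be solved, from any feasible basis, by at most $n^8$ improving simplex pivots. The pivots can be found in polynomial time. They are chosen by a look-ahead that solves auxiliary linear programs and then applies the shadow vertex rule inside faces of smaller dimension. This has three consequences:
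{\em (i)} Generalized flow polyhedra have polynomial monotone diameter, for arbitrary real gains, capacities and demands. The best bound stated previously was, to our knowledge, the quasi-polynomial bound for general polyhedra.
{\em (ii)} There is a polynomial primal simplex algorithm for minimum-cost generalized flows, and a polynomial dual simplex algorithm for linear programs with two variables per inequality (2VPI). If cost-increasing pivots are allowed, the running time is strongly polynomial.
{\em (iii)} Adding $q$ arbitrary side constraints costs a factor $2^{O(q)}$ and a larger absolute exponent. A similar bound holds for constrained Markov decision processes.
\end{abstract}

\section{Introduction}

Given $A\in\R^{n\times m}$ of rank $n$, $b\in\R^n$ and $c\in\R^m$, consider the linear program
\begin{equation}\label{lp}\tag{P}
\min\ c^\top x\quad\text{s.t. } Ax=b,\ x\ge 0 .
\end{equation}
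We write $A\in\mathcal M_2(n,m)$ if each column of $A$ has at most two nonzero entries. For such matrices, \eqref{lp} is the \emph{minimum-cost generalized flow} problem. Its dual
\begin{equation}\label{dual}\tag{D}
\max\ b^\top y\quad\text{s.t. } A^\top y\le c
\end{equation}
has \emph{two variables per inequality (2VPI)}. The class contains shortest paths, minimum-cost flows and deterministic Markov decision processes (DMDPs).

Strongly polynomial solvability is now settled. Megiddo \cite{Meg83} proved it for 2VPI feasibility, and Dadush, Koh, Natura, Olver and V\'egh \cite{DKNOV} for the pair \eqref{lp}--\eqref{dual} with $A\in\mathcal M_2(n,m)$. A strongly polynomial algorithm for all linear programs was recently given by OpenAI; see \cite{LTF}. None of these algorithms follows the edges of the feasible region, so they leave open the corresponding question for the simplex method: \emph{can a generalized flow problem always be solved by polynomially many improving pivots, and can such pivots be found efficiently?}

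For ordinary flows, Orlin \cite{Orl97} gave a positive answer. For DMDPs, one was given by Post and Ye \cite{PY15}. Dadush, Koh, Natura and V\'egh \cite{DKNV}, whose work is our starting point, designed a strongly polynomial label-correcting algorithm for general monotone 2VPI systems. They pointed out that the simplex analysis for DMDPs depends on all gain factors being at most one, and appears not to carry over. We answer the question for all of $\mathcal M_2(n,m)$.

\subsection{Our contributions}

A pivot is \emph{improving} if the entering variable has negative reduced cost and the leaving variable is chosen by the ratio test. We count degenerate pivots as well.

\begin{theorem}\label{thm:main}
Let $A\in\mathcal M_2(n,m)$, and let $B_0$ be a feasible basis of \eqref{lp}. There is a sequence of at most $\min\{n,m-n\}^8$ improving pivots from $B_0$ to a basis that is optimal or exhibits an unbounded improving ray. For rational input, such a sequence can be computed in deterministic polynomial time.
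\end{theorem}

The bound holds for all real data. It does not depend on the gain factors or on any condition number. The theorem and its proof give the following.

\begin{itemize}
\item Generalized flow polyhedra satisfy the \emph{polynomial Hirsch conjecture}, also in its monotone form. With arc capacities, the bound is $(m-n)^8$ (Corollary~\ref{cor:diam}).
\item The \emph{dual simplex method} can solve a 2VPI program in $n$ variables with at most $n^8$ pivots, however many inequalities it has (Corollary~\ref{cor:2vpi}).
\item If cost-increasing pivots are allowed, a sequence of at most $n^8$ pivots can be found in \emph{strongly polynomial} time (Theorem~\ref{thm:strong}).
\item With $q$ arbitrary \emph{side constraints}, $2^{O(q)}n^{10}$ improving pivots suffice. For Markov decision processes with arbitrary transition probabilities and $q$ constraints, $2^{O(q)}n^4$ suffice (Section~\ref{sec:side}).
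\end{itemize}

These results have three limitations. First, our pivot rule calls a linear programming solver during its look-ahead. It shows that short pivot sequences exist and can be found efficiently, but it is not a faster way to compute an optimal solution. Second, in Theorem~\ref{thm:main} the number of pivots is strongly polynomial, while the time to find them is only weakly polynomial. Third, our diameter bounds concern the feasible region of \eqref{lp}. We prove nothing about the diameter of the feasible region of \eqref{dual}.

\subsection{The simplex method and generalized flows}

\paragraph{Pivot rules}
The class $\mathcal M_2(n,m)$ already contains the cubes of Klee and Minty \cite{KM72}. Written in their slack variables, these are given by $s_1+t_1=1$ and $s_i+t_i+\varepsilon(s_{i-1}-t_{i-1})=1-\varepsilon$. Howard's policy iteration is not polynomial even on DMDPs \cite{ZY26}.

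For ordinary flows, Tarjan \cite{Tar91} gave a quasi-polynomial primal simplex algorithm, and a polynomial one that permits cost-increasing pivots. Orlin \cite{Orl97} removed the need for such pivots. For the generalized circulation problem, which has no arc costs, Goldfarb, Jin and Lin \cite{GJL02} gave a weakly polynomial dual simplex algorithm. The bounds for DMDPs in \cite{PY15,HKZ14} hold for Dantzig's rule, which needs no look-ahead. For minimum-cost generalized flows, Wayne's polynomial algorithm \cite{Way02} augments along circuits, and may pass through the interior of the polyhedron. We know of no earlier polynomial primal simplex algorithm for this problem.

\paragraph{Diameter bounds}
For general polyhedra, the best known bounds are quasi-polynomial \cite{KK92,Tod14}. Ordinary flow polytopes satisfy the Hirsch bound \cite{BDF18}. The bounds in \cite{BDEHN,DH16} are polynomial in the largest subdeterminant or in a curvature parameter. Neither quantity is bounded for generalized flows, as gain factors can be very large and cycles can have gain very close to one.

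The closest earlier result is due to Kalai \cite{Kal92}. He considered simple polyhedra in which every $k$-dimensional face has at most $rk$ facets, and bounded their diameter and monotone diameter by a polynomial whose degree depends on $r$. The underlying observation is that among sufficiently many vertices, two must share a constant fraction of their facets. We use this idea.

In Lemma~\ref{lem:facets}, we show that nondegenerate generalized flow polyhedra have this property with $r=6$. Together with Kalai's theorem, this already implies that some polynomial bounds their diameter. We have not found this connection in the literature. The rest of the paper gives an explicit exponent and makes the bound algorithmic. Our proof does not use Kalai's theorem.

\paragraph{Our algorithm}
A natural way to obtain a short monotone path is to move repeatedly to the best vertex that shares many facets with the current one. It is not clear how to find that vertex, since there are exponentially many faces to examine. One could try instead to choose a few intermediate vertices in advance and connect them. But a monotone path to a prescribed vertex need not exist, even if that vertex is better than the current one.

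We therefore choose all intermediate vertices on one \emph{shadow vertex path} \cite{GS55}. This path may be exponentially long, but it has two useful properties. It can be searched by bisection on its parameter. Moreover, any two of its vertices are again joined by a shadow vertex path \emph{inside the smallest face containing them}. A shortcut through that face is thus monotone, and ends exactly at the intended vertex.

In dimension $k$, we aim for $k^8$ pivots. The look-ahead produces bases $W_0,W_1,\dots$, where $W_j$ can be reached with $j$ pivots. Each new basis is taken just outside the region that the earlier ones can reach by recursion. This forces $W_i$ and $W_j$ to differ in at least $|i-j|^{1/8}$ columns. With only $6k$ facets available, an averaging argument shows that such a sequence has at most $k^8$ members.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation and removes degeneracy. Section~\ref{sec:method} develops the look-ahead method for any linear program whose faces have few facets. Section~\ref{sec:flows} applies it to generalized flows and 2VPI systems, and Section~\ref{sec:side} treats side constraints. The perturbation lemma is proved in the appendix.

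\section{Preliminaries}\label{sec:prelim}

A \emph{basis} is a set $B\subseteq[m]$ of size $n$ such that $A_B$ is nonsingular. It is \emph{feasible} for $b$ if $A_B^{-1}b\ge0$. For $j\notin B$, let $h^{B,j}$ be the vector in $\ker A$ that is supported on $B\cup\{j\}$ and has $j$th entry $1$. The \emph{reduced cost} of $j$ for an objective $w$ is $w^\top h^{B,j}$.

A \emph{pivot} leads from a feasible basis $B$ to a feasible basis $B\cup\{j\}\setminus\{i\}$, where $h^{B,j}_i<0$. It is \emph{improving} if $c^\top h^{B,j}<0$. A feasible basis is \emph{optimal} if all its reduced costs for $c$ are nonnegative. It has an \emph{improving ray} if $h^{B,j}\ge0$ and $c^\top h^{B,j}<0$ for some $j\notin B$. The distance between two bases is
\[
\dist(B,B'):=|B\setminus B'|=|B\cup B'|-n\le\min\{n,m-n\}.
\]

An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in $n$ and $m$, and all numbers it computes have size polynomial in the input size. Rational data can be scaled to integers without changing the pivots. We assume that this has been done.

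The next lemma is a quantitative form of the usual lexicographic perturbation.

\begin{lemma}\label{lem:perturb}
Let $B_0$ be a feasible basis of \eqref{lp}. There exist $b'\in\R^n$, $d\in\R^m$ and numbers $0=\lambda_0<\lambda_1<\dots<\lambda_z$ with the following properties.
\begin{enumerate}
\item[(i)] For every basis $B$, the vector $A_B^{-1}b'$ has no zero entry. The basis $B_0$ is feasible for $b'$, and every basis feasible for $b'$ is feasible for $b$.
\item[(ii)] The vector $d$ is zero on $B_0$ and positive elsewhere. For every basis $B$ and every $\lambda\in\R$, at most one $j\notin B$ has $(d+\lambda c)^\top h^{B,j}=0$. Call $\lambda$ \emph{critical} if such $B$ and $j$ exist.
\item[(iii)] No $\lambda_t$ is critical, each interval $(\lambda_t,\lambda_{t+1})$ contains at most one critical value, and no critical value exceeds $\lambda_z$.
\end{enumerate}
For integer data, $b'$, $d$ and a strict upper bound on the critical values can be computed in strongly polynomial time. Further, $\log z$ is polynomial in the input size, and $\lambda_t$ can be computed from $t$ in polynomial time.
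\end{lemma}

By (i), a pivot for $b'$ is also a pivot for $b$. Reduced costs and rays do not depend on the right-hand side. It therefore suffices to work with $b'$, and from now on ``feasible'' refers to $b'$. For $J\subseteq[m]$, let
\[
P_J:=\{x\ge0: Ax=b',\ x_j=0\ \ \forall j\notin J\}.
\]
By (i), the vertices of $P_J$ correspond bijectively to the feasible bases contained in $J$. If $P_J\neq\emptyset$, its dimension is $|J|-n$.

\section{A Look-Ahead Simplex Method}\label{sec:method}

In this section, $A$ is an arbitrary matrix of rank $n$. For $J\subseteq[m]$, let
\[
Z(J):=\{j\in J: j\notin B\text{ for some feasible basis }B\subseteq J\}.
\]
These are the variables that define the facets of $P_J$.

\begin{definition}
Let $r\ge2$ and $q\ge0$ be integers. The system is \emph{$(r,q)$-sparse} if $|Z(J)|\le r\max\{k,q\}$ for every $k\ge1$ and every $J$ of size $n+k$. A positive integer $p$ is \emph{admissible} for $r$ if
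\begin{equation}\label{eq:adm}
\kappa_p\left(1-2^{-p-1}\right)>1-\frac1r,
\qquad\text{where }\ \kappa_p:=\frac{2p^2}{(p+1)(2p+1)} .
\end{equation}
\end{definition}

Since $\kappa_p\ge1-3/(2p)$, the value $p=2r$ is always admissible. We will use the following three cases:
\[
\begin{array}{lll}
r=3,& p=4:& \frac{32}{45}\cdot\frac{31}{32}>0.68>\frac23,\\[3pt]
r=6,& p=8:& \frac{128}{153}\cdot\frac{511}{512}>0.834>\frac56,\\[3pt]
r=7,& p=10:& \frac{200}{231}\cdot\frac{2047}{2048}>0.86>\frac67 .
\end{array}
\]
Fix an $(r,q)$-sparse system and an admissible $p$. The \emph{budget} for dimension $k$ is
\[
\omega(k):=2^{rq}k^p .
\]

\begin{theorem}\label{thm:general}
Let $k_0:=\min\{n,m-n\}$. At most $\omega(k_0)$ improving pivots lead from $B_0$ to a basis that is optimal or has an improving ray. For integer data, they can be computed in time polynomial in $\omega(k_0)$ and the input size.
\end{theorem}

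\subsection{Shadow vertex paths in faces}

Suppose that $P_J\neq\emptyset$ and that $d+\lambda_tc$ is bounded from below on $P_J$. Then some feasible basis in $J$ has nonnegative reduced costs on $J$ for this objective. They are positive, because $\lambda_t$ is not critical. Hence the optimal solution is unique, and so is its basis. We denote this basis by $S_J(t)$.

We use two immediate facts. The set of parameters $\lambda$ for which $d+\lambda c$ is bounded on $P_J$ is convex. So if $S_J(s)$ and $S_J(t)$ exist, then $S_J(u)$ exists for all $s\le u\le t$. Also, optimality passes to smaller faces:
\begin{equation}\label{eq:inherit}
S_J(t)\subseteq I\subseteq J\quad\Longrightarrow\quad S_I(t)=S_J(t).
\end{equation}
The following lemma is the basic step of the shadow vertex rule \cite{GS55}.

\begin{lemma}\label{lem:step}
Let $t<z$, and suppose that $S=S_J(t)$ exists. If $S_J(t+1)$ exists, then it equals $S$ or is obtained from $S$ by an improving pivot. Otherwise, $S$ has an improving ray.
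\end{lemma}

\begin{proof}
If all reduced costs of $S$ on $J\setminus S$ are still positive at $\lambda_{t+1}$, then $S_J(t+1)=S$. Otherwise, the reduced cost of some $j\in J\setminus S$ vanishes at the unique critical value $\lambda\in(\lambda_t,\lambda_{t+1})$. It is decreasing in the parameter, so $c^\top h^{S,j}<0$. By Lemma~\ref{lem:perturb}(ii), the other reduced costs on $J\setminus S$ are positive at $\lambda$.

If $h^{S,j}\ge0$, this is an improving ray, and $d+\lambda_{t+1}c$ is unbounded on $P_J$. If not, the ratio test gives an improving pivot to a basis $S'=S\cup\{j\}\setminus\{i\}$. As $j$ has reduced cost zero at $\lambda$, this pivot does not change the reduced costs at $\lambda$. Those on $J\setminus(S'\cup\{i\})$ are therefore positive at $\lambda$. They remain positive at $\lambda_{t+1}$, since there is no further critical value in between. The reduced cost of $i$ is zero at $\lambda$. It is increasing, because $h^{S',i}$ is a negative multiple of $h^{S,j}$. Thus $S'=S_J(t+1)$.
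\end{proof}

\begin{definition}
A pair $((B,s),(B',t))$ is \emph{linked} if $s\le t$, and $B=S_J(s)$ and $B'=S_J(t)$ for $J=B\cup B'$.
\end{definition}

By \eqref{eq:inherit}, any two points on the shadow vertex path of a face form a linked pair. That is,
\begin{equation}\label{eq:linked}
\bigl((S_J(s),s),(S_J(t),t)\bigr)\text{ is linked whenever $s\le t$ and both bases exist.}
\end{equation}
This property allows us to recurse.

\subsection{The averaging lemma}

The next lemma is the only place where we use sparsity.

\begin{lemma}\label{lem:average}
Let $|J|=n+k$ with $k\ge2$, and let $K:=\omega(k)$. There is no sequence of feasible bases $W_0,\dots,W_K\subseteq J$ such that
\begin{equation}\label{eq:far}
\omega(\dist(W_i,W_j))\ge j-i\qquad\text{for all }0\le i<j\le K .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such a sequence exists, and let $T:=K+1$. Each $N_i:=J\setminus W_i$ is a subset of $Z(J)$ of size $k$. These sets are distinct, since $\omega(0)=0$. If $k<q$, then $Z(J)$ has at most $2^{rq}<T$ subsets, a contradiction. We may thus assume that $|Z(J)|\le rk$.

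We estimate the mean distance
\[
\mu:=\frac1{T^2}\sum_{i,j=0}^K\dist(W_i,W_j)
\]
in two ways. For $e\in Z(J)$, let $f_e$ be the fraction of indices $i$ with $e\in N_i$. Then $\sum_ef_e=k$. We have $\dist(W_i,W_j)=k-|N_i\cap N_j|$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:upper}
\mu=k-\sum_{e\in Z(J)}f_e^2\le k-\frac{k^2}{rk}=\Bigl(1-\frac1r\Bigr)k .
\end{equation}

For the lower bound, note that the integral of $|\alpha-\beta|^{1/p}$ over $[0,T]^2$ equals $\kappa_pT^{2+1/p}$. Split the domain into the unit squares $[i,i+1]\times[j,j+1]$. Each of the $T$ diagonal squares contributes $\kappa_p$. On a square with $i\neq j$, the mean of $|\alpha-\beta|$ is $|i-j|$. By Jensen's inequality, this square contributes at most $|i-j|^{1/p}$. Therefore
\[
\sum_{i,j=0}^K|i-j|^{1/p}\ge\kappa_p\bigl(T^{2+1/p}-T\bigr).
\]
By \eqref{eq:far}, $\dist(W_i,W_j)\ge2^{-rq/p}|i-j|^{1/p}$. Using $T>2^{rq}k^p$ and $kT>2^{p+1}$, we obtain
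\[
\mu\ge\kappa_p\,2^{-rq/p}\Bigl(T^{1/p}-\frac1T\Bigr)
\ge\kappa_p\Bigl(k-\frac1T\Bigr)
\ge\kappa_p\bigl(1-2^{-p-1}\bigr)k .
\]
Together with \eqref{eq:adm}, this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:connect} connects a linked pair by improving pivots. It first builds bases $W_0,W_1,\dots$ along the shadow vertex path of the face $P_J$. Given $W_0,\dots,W_j$, we say that a basis $X$ is \emph{$j$-covered} if
\[
i+\omega(\dist(W_i,X))\le j\qquad\text{for some }i\in\{0,\dots,j\}.
\]
We call such an $i$ a \emph{witness}. The intention is to reach $W_i$ with $i$ pivots, and then $X$ by a recursive call. Recursive calls are made only after the target has become covered, and only along one chain of witnesses.

\begin{algorithm}[htb!]
\caption{\textsc{Connect}}\label{alg:connect}
\Input{A linked pair $((B,s),(B',t))$.}
\Output{A sequence of improving pivots from $B$ to $B'$.}
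\BlankLine
$J\gets B\cup B'$, \ $k\gets\dist(B,B')$\;
\lIf{$k=0$}{\Return the empty sequence}
\lIf{$k=1$}{\Return the pivot from $B$ to $B'$}
$(W_0,t_0)\gets(B,s)$, \ $j\gets0$\;
\While(\tcc*[f]{Look-ahead}){$B'$ is not $j$-covered}{
 Find by bisection $u\in\{t_j,\dots,t-1\}$ such that $S_J(u)$ is $j$-covered and $S_J(u+1)$ is not\;\label{line:bisect}
 $(X_j,u_j)\gets(S_J(u),u)$, \ $(W_{j+1},t_{j+1})\gets(S_J(u+1),u+1)$\;
 $j\gets j+1$\;
}
$(X_j,u_j)\gets(B',t)$, \ $\Pi\gets$ the empty sequence\;
\While(\tcc*[f]{Assemble the pivots backwards}){$j\ge0$}{
 $i\gets$ a witness that $X_j$ is $j$-covered\;
 Prepend \textsc{Connect}$((W_i,t_i),(X_j,u_j))$ to $\Pi$\;\label{line:recurse}
 \lIf{$i>0$}{prepend the pivot from $X_{i-1}$ to $W_i$ to $\Pi$\label{line:pivot}}
 $j\gets i-1$\;
}
\Return $\Pi$\;
\end{algorithm}

\begin{lemma}\label{lem:lookahead}
Let $k\ge2$. The look-ahead loop is well-defined, and ends with $j<\omega(k)$.
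\end{lemma}

\begin{proof}
The loop maintains $W_j=S_J(t_j)$ and $s=t_0<\dots<t_j\le t$. The basis $W_j$ is $j$-covered, with witness $j$. If $B'=S_J(t)$ is not, then $t_j<t$. Bisection keeps a covered lower end and an uncovered upper end until the two indices are consecutive. It therefore finds $u$ as required. Note that this does not need the covered indices to form an interval.

The basis $W_{j+1}$ is not $j$-covered. By integrality, this means that
\[
\omega(\dist(W_i,W_{j+1}))\ge j+1-i\qquad\text{for all }i\le j .
\]
Hence the bases produced satisfy \eqref{eq:far}. By Lemma~\ref{lem:average}, the basis $W_{\omega(k)}$ is never produced.
\end{proof}

\begin{lemma}\label{lem:connect}
Algorithm~\ref{alg:connect} returns at most $\omega(k)$ improving pivots that lead from $B$ to $B'$. Including all recursive calls, it executes Line~\ref{line:bisect} at most $k\,\omega(k)$ times.
\end{lemma}

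\begin{proof}
We use induction on $k$. The case $k=0$ is clear. If $k=1$, then $P_J$ is one-dimensional, so $B$ and $B'$ are its only feasible bases. Lemma~\ref{lem:step}, applied where $S_J(u)$ first changes, shows that the pivot from $B$ to $B'$ is improving.

Let $k\ge2$, and let $j^*<\omega(k)$ be the value of $j$ after the look-ahead. Every $X_j$ with $j\le j^*$ is $j$-covered, so a witness $i$ exists in each iteration of the second loop. Since $t_i\le t_j\le u_j$, the pair on Line~\ref{line:recurse} is linked by \eqref{eq:linked}. Its distance $k'$ satisfies
\begin{equation}\label{eq:budget}
\omega(k')\le j-i\le j^*<\omega(k).
\end{equation}
Thus $k'<k$, and the induction hypothesis applies. The bases $X_{i-1}=S_J(u_{i-1})$ and $W_i=S_J(u_{i-1}+1)$ are distinct, as only the first is $(i-1)$-covered. The pivot on Line~\ref{line:pivot} is therefore improving by Lemma~\ref{lem:step}. The loop ends after the iteration with $i=0$. At that point, $\Pi$ leads from $W_0=B$ to $B'$.

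An iteration with $i>0$ adds at most $\omega(k')+1\le j-(i-1)$ pivots, which is the amount by which $j$ decreases. The last iteration adds at most $\omega(k')\le j$ pivots. Summing gives $|\Pi|\le j^*<\omega(k)$.

The same sum shows that the distances $k_1,k_2,\dots$ in the recursive calls satisfy $\sum_a\omega(k_a)\le\omega(k)$. The total number of executions of Line~\ref{line:bisect} is hence at most
\[
j^*+\sum_ak_a\,\omega(k_a)\le\omega(k)+(k-1)\,\omega(k)=k\,\omega(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The vector $d$ is zero on $B_0$ and positive elsewhere, so $S_{[m]}(0)=B_0$. Let $t$ be the largest index for which $S_{[m]}(t)$ exists, and call this basis $B^*$.

If $t<z$, then $B^*$ has an improving ray by Lemma~\ref{lem:step}. If $t=z$, the reduced costs of $B^*$ for $d+\lambda c$ are positive for all $\lambda\ge\lambda_z$, since no critical value lies in this range. Its reduced costs for $c$ are then nonnegative, and $B^*$ is optimal.

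The pair $((B_0,0),(B^*,t))$ is linked by \eqref{eq:linked}. By Lemma~\ref{lem:connect}, Algorithm~\ref{alg:connect} connects it with at most $\omega(k_0)$ improving pivots.

Now suppose that the data are integers. We find $t$ by bisection. This search, and each execution of Line~\ref{line:bisect}, solves $O(1+\log z)$ linear programs of polynomial size. The unique optimal solution of such a program has support $S_J(u)$. Each program can be solved in polynomial time \cite{Kha79}, and $\log z$ is polynomial by Lemma~\ref{lem:perturb}. Testing whether a basis is $j$-covered requires $j+1$ distance computations. The time bound follows from Lemma~\ref{lem:connect}.
\end{proof}

\section{Two Nonzero Entries per Column}\label{sec:flows}

\subsection{Counting facets}

A graph with minimum degree three and cycle rank $k$ has at most $3k$ edges. The next lemma is a version of this familiar fact for matrices. Given a subspace $L$, we say that coordinate $j$ is \emph{active} if it is not identically zero on $L$. Two active coordinates $i$ and $j$ are \emph{in series} if there is an $\alpha\neq0$ such that $h_i=\alpha h_j$ for all $h\in L$. This is an equivalence relation.

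\begin{lemma}\label{lem:series}
Let $H$ be a matrix with at most two nonzero entries per column, and let $k=\dim\ker H$. Then $\ker H$ has at most $3k$ series classes.
\end{lemma}

\begin{proof}
Delete the columns of inactive coordinates. Then delete redundant rows until the remaining rows are linearly independent. This changes neither $k$ nor the series classes. Every row now has at least two nonzero entries, since a row with exactly one would make a coordinate inactive.

Let $n_2$ be the number of rows with exactly two nonzero entries, and let $n_3$ be the number of other rows. There are $n_2+n_3+k$ columns. Counting nonzero entries gives
\[
2n_2+3n_3\le2(n_2+n_3+k),
\]
so $n_3\le2k$.

Form a multigraph whose nodes are the columns. Each row with exactly two nonzero entries gives an edge between its two columns. A cycle of length $\ell$ would give $\ell$ independent rows supported on $\ell$ columns, and these coordinates would be inactive. The multigraph is thus a forest, and has $n_3+k\le3k$ components. Each component lies within one series class.
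\end{proof}

\begin{lemma}\label{lem:facets}
Suppose that after deleting $q$ rows, $A$ has at most two nonzero entries per column. Then $|Z(J)|\le6(k+q)$ for every $J$ of size $n+k$.
\end{lemma}

\begin{proof}
We may assume that $J$ contains a feasible basis, so that $L:=\ker A_J$ has dimension $k$. Let $L'\supseteq L$ be the kernel after the $q$ rows are deleted. Its dimension is at most $k+q$. By Lemma~\ref{lem:series}, it has at most $3(k+q)$ series classes. On passing to $L$, classes can only merge or become inactive. So the same bound holds for $L$.

Each $j\in Z(J)$ is active in $L$, as witnessed by $h^{B,j}$ for a feasible basis $B\subseteq J\setminus\{j\}$. It remains to show that a series class contains at most two elements of $Z(J)$.

Among any three such elements, there are two, say $i$ and $j$, with $h_i=\alpha h_j$ on $L$ for some $\alpha>0$. Then $x_i-\alpha x_j$ has a constant value $\beta$ on $P_J$. A vertex with $x_i=0$ shows that $\beta\le0$, and a vertex with $x_j=0$ shows that $\beta\ge0$. Hence $\beta=0$. Take a feasible basis $B\subseteq J\setminus\{j\}$. Its vertex has $x_j=0$, and therefore $x_i=0$. By Lemma~\ref{lem:perturb}(i), $i\notin B$. But then $h^{B,j}_i=0$ and $h^{B,j}_j=1$, contradicting $h_i=\alpha h_j$.
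\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:facets}, the system is $(6,0)$-sparse. Apply Theorem~\ref{thm:general} with $p=8$.
\end{proof}

The auxiliary programs again have at most two nonzero entries per column. They can be solved by the algorithm of \cite{DKNOV}, for instance. If no feasible basis is given, Theorem~\ref{thm:main} also applies to the usual first phase, since its artificial columns have one nonzero entry each.

\subsection{Diameters and 2VPI systems}

A pointed polyhedron has \emph{monotone diameter} at most $D$ if the following holds. For every objective that is bounded from below, every vertex is joined to an optimal vertex by a path of at most $D$ edges along which the objective strictly decreases. Every vertex is the unique optimum of some objective, so the monotone diameter bounds the diameter.

\begin{corollary}\label{cor:diam}
Let $A\in\mathcal M_2(n,m)$ have rank $n$. The polyhedron $\{x:Ax=b,\ x\ge0\}$ has monotone diameter at most $\min\{n,m-n\}^8$. For any capacities $u\in(\R_+\cup\{\infty\})^m$, the polyhedron $\{x:Ax=b,\ 0\le x\le u\}$ has monotone diameter at most $(m-n)^8$.
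\end{corollary}

\begin{proof}
An improving pivot either stays at the same vertex, or follows an edge and strictly decreases the objective. This gives the first bound.

For each finite capacity $u_j$, add a variable $s_j\ge0$ and the equation $x_j+s_j=u_j$. If column $j$ had two nonzero entries, use the new equation to eliminate $x_j$ from one of its two rows. Now both $x_j$ and $s_j$ occur in at most two rows. The resulting polyhedron is affinely isomorphic to the original one, and its number of columns still exceeds its number of rows by $m-n$. Apply the first bound.
\end{proof}

This transformation uses only slack variables and row operations. The pivots of Theorem~\ref{thm:main} are therefore pivots of the capacitated problem as well.

Next, consider the 2VPI program \eqref{dual}. A basis $B$ determines the point $y^B$ at which the inequalities in $B$ are tight. The reduced cost of $j$ is the slack of inequality $j$ at $y^B$. An improving pivot for \eqref{lp} thus brings a violated inequality into the basis, and is exactly a dual simplex pivot for \eqref{dual}.

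\begin{corollary}\label{cor:2vpi}
Let $A\in\mathcal M_2(n,m)$ have rank $n$. From any basis $B_0$ with $A_{B_0}^{-1}b\ge0$, at most $n^8$ dual simplex pivots lead to an optimal solution of \eqref{dual} or to a certificate of infeasibility. For rational input, they can be found in polynomial time.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}. If the final basis $B$ is optimal, then $y^B$ is optimal for \eqref{dual}. Otherwise, its improving ray $h$ satisfies $h\ge0$, $Ah=0$ and $c^\top h<0$. This is a Farkas certificate.
\end{proof}

For the feasibility problem, we can start from any basis $B_0$ and take $b=A_{B_0}\mathbf 1$. No monotonicity of the inequalities is needed.

\subsection{A strongly polynomial variant}

Bisection on the parameter is the reason why Algorithm~\ref{alg:connect} is only weakly polynomial. If pivots need not be improving, we can search by dimension instead. We use the following result.

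\begin{theorem}[{\cite{DKNOV}}]\label{thm:dknov}
There is a deterministic strongly polynomial algorithm that, given \eqref{lp} with at most two nonzero entries per column, finds an optimal solution or decides that the program is infeasible or unbounded.
\end{theorem}

\begin{lemma}\label{lem:crossing}
Let $A\in\mathcal M_2(n,m)$, and suppose that an oracle colours each feasible basis red or blue. Given a red basis $X$ and a blue basis $Y$, we can find a red and a blue feasible basis in $X\cup Y$ at distance one. This takes strongly polynomial time and polynomially many oracle calls.
\end{lemma}

\begin{proof}
Let $I:=X\cup Y$ and $\ell:=\dist(X,Y)$. For $\ell\ge2$, we show how to find a red and a blue basis in $I$ at distance less than $\ell$. Repeating this at most $n$ times proves the lemma.

Form a graph on $I$ in which $i$ and $j$ are adjacent if $P_{I\setminus\{i,j\}}\neq\emptyset$. It can be computed by Theorem~\ref{thm:dknov}. For each feasible basis $B\subseteq I$, the set $I\setminus B$ is a clique of size $\ell$. The cliques of two adjacent vertices of $P_I$ share $\ell-1\ge1$ elements. Since the edge graph of $P_I$ is connected, our graph has a simple path $j_1,\dots,j_a$ from $I\setminus X$ to $I\setminus Y$.

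Set $X_0:=X$ and $X_a:=Y$. For $0<e<a$, let $X_e$ be a feasible basis in $I\setminus\{j_e,j_{e+1}\}$. We obtain one by minimizing $d$ over the corresponding face: this objective is nonnegative, and its optimum is unique because $0$ is not critical. Both $X_{e-1}$ and $X_e$ avoid $j_e$, so their distance is less than $\ell$. For some $e$, the basis $X_{e-1}$ is red and $X_e$ is blue.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $A\in\mathcal M_2(n,m)$, and suppose that \eqref{lp} has rational data and a finite optimum. Given a feasible basis $B_0$, we can find in strongly polynomial time a sequence of at most $n^8$ pivots, not necessarily improving, from $B_0$ to an optimal basis.
\end{theorem}

\begin{proof}
Compute $b'$, $d$ and a number $\Lambda>0$ that exceeds all critical values, using Lemma~\ref{lem:perturb}. The objective $d+\Lambda c$ is bounded on $P_{[m]}$, because $d\ge0$ and \eqref{lp} has no improving ray. Minimize it by Theorem~\ref{thm:dknov}. As in the proof of Theorem~\ref{thm:general}, this gives an optimal basis $B^*$.

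Run Algorithm~\ref{alg:connect} on $B_0$ and $B^*$, omitting all parameter indices. In place of Line~\ref{line:bisect}, apply Lemma~\ref{lem:crossing} to $W_j$ and $B'$, where the $j$-covered bases are red. Let $X_j$ and $W_{j+1}$ be the red and the blue basis returned.

Two feasible bases at distance one are the endpoints of an edge, and so are related by a pivot. The bases $W_j$ lie in $J$ and satisfy \eqref{eq:far}. Hence the bounds in Lemmas~\ref{lem:lookahead} and~\ref{lem:connect} hold with the same proofs. We obtain at most $n^8$ pivots, using at most $n^9$ applications of Lemma~\ref{lem:crossing}.
\end{proof}

In particular, a path of at most $n^8$ edges between any two given vertices can be found in strongly polynomial time. To see this, let $c$ be the indicator vector of the coordinates that vanish at the target vertex.

\section{Side Constraints and Constrained MDPs}\label{sec:side}

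Theorem~\ref{thm:general} allows the faces of small dimension to have many facets. This lets us add arbitrary constraints while keeping the exponent of $n$ independent of their number. Inequalities are converted to equations by slack variables, and $n$ still denotes the total number of equations.

\begin{theorem}\label{thm:side}
Suppose that after deleting $q$ rows, $A$ has at most two nonzero entries per column. From any feasible basis, at most $2^{42q}n^{10}$ improving pivots lead to a basis that is optimal or has an improving ray. For rational input, they can be found in time $2^{O(q)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:facets}, $|Z(J)|\le6(k+q)\le7\max\{k,6q\}$. The system is thus $(7,6q)$-sparse. Apply Theorem~\ref{thm:general} with $p=10$.
\end{proof}

The method also applies to some matrices with dense columns. A discounted Markov decision process has states $V$ and disjoint action sets $\mathcal A_v$ for $v\in V$. Each action $a$ has a transition distribution $\pi_a$, a discount factor $\gamma_a\in[0,1)$ and a cost $c_a$. Given an initial weight $b_v>0$ for each state and $q$ constraints $Cx\le g$, the \emph{constrained MDP} is
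\begin{equation}\label{eq:cmdp}
\begin{aligned}
\min\ c^\top x\quad\text{s.t. }\ &\sum_{a\in\mathcal A_v}x_a-\sum_a\gamma_a\pi_a(v)\,x_a=b_v\qquad\forall v\in V,\\
&Cx+s=g,\qquad x,s\ge0 .
\end{aligned}
\end{equation}
Here $n=|V|+q$.

\begin{theorem}
From any feasible basis of \eqref{eq:cmdp}, at most $2^{6q}n^4$ improving pivots lead to an optimal basis. For rational input, they can be found in time $2^{O(q)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
Every feasible basis is feasible for the unperturbed right-hand side. Since $b_v>0$, it contains an action of every state $v$.

Let $|J|=n+k$, and suppose that $J$ contains a feasible basis. Mark one action of each state in $J$. This leaves $k+q$ unmarked columns. A marked action can belong to $Z(J)$ only if its state also has an unmarked action in $J$. Therefore
\[
|Z(J)|\le2(k+q)\le3\max\{k,2q\},
\]
and the system is $(3,2q)$-sparse. Summing the state equations shows that the feasible region is bounded, so there is no improving ray. Apply Theorem~\ref{thm:general} with $p=4$.
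\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:perturb}}

We first treat integer data. Let $\Delta\ge2$ be the product of the numbers $1+\|v\|_1$ over all columns $v$ of
\[
\begin{pmatrix}A&b\\c^\top&0\end{pmatrix}.
\]
Every square submatrix of this matrix has determinant at most $\Delta$ in absolute value. Set $M:=2\Delta^2+1$. We use the following fact: a nonzero polynomial with integer coefficients of absolute value at most $M-1$ has, at $M$, the sign of its leading coefficient.

Write $B_0=\{\beta_1,\dots,\beta_n\}$, and define
\[
b':=M^nb+\sum_{i=1}^nM^{n-i}A_{\beta_i},\qquad
d_j:=\begin{cases}0&\text{if }j\in B_0,\\M^j&\text{otherwise.}\end{cases}
\]

\paragraph{Property (i)}
Fix a basis $B$. By Cramer's rule, each entry of $|\det A_B|\,A_B^{-1}b'$ is a polynomial in $M$ with integer coefficients of absolute value at most $\Delta$. This polynomial is nonzero, because $A_B^{-1}A_{B_0}$ has no zero row. So the entry is nonzero. It is negative whenever the corresponding entry of $A_B^{-1}b$ is negative. For $B=B_0$, all coefficients are nonnegative, so the entry is positive.

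\paragraph{Property (ii)}
A nonzero vector $h\in\ker A$ has a nonzero entry outside $B_0$. If its entries are integers of absolute value at most $2\Delta^2$, it follows that $d^\top h\neq0$.

For a basis $B$ and $j\notin B$, let $g^j:=|\det A_B|\,h^{B,j}$. The entries of $g^j$ and the number $c^\top g^j$ are, up to sign, subdeterminants or zero. They are thus integers of absolute value at most $\Delta$. In particular, $d^\top g^j\neq0$, and $0$ is not critical.

Suppose that $(d+\lambda c)^\top g^i=(d+\lambda c)^\top g^j=0$ for distinct $i,j\notin B$. Then $c^\top g^i$ and $c^\top g^j$ are nonzero. Hence
\[
h:=(c^\top g^j)\,g^i-(c^\top g^i)\,g^j
\]
is a nonzero integer vector in $\ker A$ with entries of absolute value at most $2\Delta^2$. It satisfies $c^\top h=0$ and $(d+\lambda c)^\top h=0$. Thus $d^\top h=0$, a contradiction.

\paragraph{Property (iii)}
Each critical value has the form $-d^\top g^j/c^\top g^j$. It is a fraction with denominator at most $\Delta$, and is smaller than $\Lambda:=m\Delta M^m+1$. Distinct critical values differ by at least $1/\Delta^2$.

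Let $Q$ be the smallest power of two that exceeds $2\Delta^2$. Set $\lambda_t:=(2t-1)/Q$ for $1\le t\le z:=Q\Lambda$. These numbers have denominator $Q>\Delta$ in lowest terms, so they are not critical. Consecutive members of $\lambda_0,\dots,\lambda_z$ differ by at most $2/Q<1/\Delta^2$, and $\lambda_z\ge\Lambda$.

The numbers $\Delta$, $M$, $\Lambda$ and the vectors $b'$, $d$ have polynomial size. They are computed with polynomially many arithmetic operations in $n$ and $m$. The claims about $z$ and $\lambda_t$ are clear.

\paragraph{Real data}
The arguments for (i) and (ii) involve finitely many nonzero polynomials in $M$. They therefore hold for all sufficiently large $M$. The set of critical values is then finite and does not contain $0$, so numbers $\lambda_t$ satisfying (iii) exist. \qed

\begin{thebibliography}{99}

\bibitem{BDEHN} N.~Bonifas, M.~Di Summa, F.~Eisenbrand, N.~H\"ahnle, and M.~Niemeier. On sub-determinants and the diameter of polyhedra. \emph{Discrete Comput. Geom.} 52, 2014.

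\bibitem{BDF18} S.~Borgwardt, J.~A. De Loera, and E.~Finhold. The diameters of network-flow polytopes satisfy the Hirsch conjecture. \emph{Math. Program.} 171, 2018.

\bibitem{DH16} D.~Dadush and N.~H\"ahnle. On the shadow simplex method for curved polyhedra. \emph{Discrete Comput. Geom.} 56, 2016.

\bibitem{DKNOV} D.~Dadush, Z.~K. Koh, B.~Natura, N.~Olver, and L.~A. V\'egh. A strongly polynomial algorithm for linear programs with at most two nonzero entries per row or column. In \emph{STOC}, 2024. See also Theorem~1.1 in their paper Solving classes of linear programs with strongly polynomial straight line complexity in strongly polynomial time, arXiv:2610.26073, 2026.

\bibitem{DKNV} D.~Dadush, Z.~K. Koh, B.~Natura, and L.~A. V\'egh. An accelerated Newton--Dinkelbach method and its application to two variables per inequality systems. arXiv:2004.08634, 2020.

\bibitem{GS55} S.~Gass and T.~Saaty. The computational algorithm for the parametric objective function. \emph{Naval Res. Logist. Quart.} 2, 1955.

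\bibitem{GJL02} D.~Goldfarb, Z.~Jin, and Y.~Lin. A polynomial dual simplex algorithm for the generalized circulation problem. \emph{Math. Program.} 91, 2002.

\bibitem{HKZ14} T.~D. Hansen, H.~Kaplan, and U.~Zwick. Dantzig's pivoting rule for shortest paths, deterministic MDPs, and minimum cost to time ratio cycles. In \emph{SODA}, 2014.

\bibitem{Kal92} G.~Kalai. Upper bounds for the diameter and height of graphs of convex polyhedra. \emph{Discrete Comput. Geom.} 8, 1992.

\bibitem{KK92} G.~Kalai and D.~J. Kleitman. A quasi-polynomial bound for the diameter of graphs of polyhedra. \emph{Bull. Amer. Math. Soc.} 26, 1992.

\bibitem{Kha79} L.~G. Khachiyan. A polynomial algorithm in linear programming. \emph{Dokl. Akad. Nauk SSSR} 244, 1979.

\bibitem{KM72} V.~Klee and G.~J. Minty. How good is the simplex algorithm? In \emph{Inequalities III}, Academic Press, 1972.

\bibitem{LTF} Y.~Li, J.~Tang, and C.~Fang. Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390, 2026.

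\bibitem{Meg83} N.~Megiddo. Towards a genuinely polynomial algorithm for linear programming. \emph{SIAM J. Comput.} 12, 1983.

\bibitem{Orl97} J.~B. Orlin. A polynomial time primal network simplex algorithm for minimum cost flows. \emph{Math. Program.} 78, 1997.

\bibitem{PY15} I.~Post and Y.~Ye. The simplex method is strongly polynomial for deterministic Markov decision processes. \emph{Math. Oper. Res.} 40, 2015.

\bibitem{Tar91} R.~E. Tarjan. Efficiency of the primal network simplex algorithm for the minimum-cost circulation problem. \emph{Math. Oper. Res.} 16, 1991.

\bibitem{Tod14} M.~J. Todd. An improved Kalai--Kleitman bound for the diameter of a polyhedron. \emph{SIAM J. Discrete Math.} 28, 2014.

\bibitem{Way02} K.~D. Wayne. A polynomial combinatorial algorithm for generalized minimum cost flow. \emph{Math. Oper. Res.} 27, 2002.

\bibitem{ZY26} H.~Zhong and Y.~Ye. Policy iteration is not polynomial for deterministic Markov decision processes: the price of algorithmic anarchy. arXiv:2609.40147, 2026.

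\end{thebibliography}

\end{document}
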